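\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\res}{res}

\title[Good invariants at arbitrary regular elements]
{Good invariants at arbitrary regular elements and descendant potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By work of Satake and of Konishi--Minabe, the flat coordinates and the potential vector field of the natural Saito structure of a duality group are given by Taylor coefficients of basic invariants at an eigenvector of a Coxeter element. We extend this theorem to every regular element of every finite complex reflection group. Points of the orbit space are replaced by polynomial curves, and the formula acquires one correction term. We then express all genus zero descendant potentials of a duality group as sums over trees of Taylor coefficients, and show that these sums satisfy the topological recursion relations only for duality groups. Finally we take a regular element of order $d$ without fixed vectors in a finite Coxeter group. We show that the associated Frobenius potentials are a polynomial plus a function of $m$ polynomials, where $m$ is the number of degrees greater than $d$. All these polynomials are computed from Taylor coefficients.
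\end{abstract}
\maketitle

\section{Introduction}

The flat generator system of a finite Coxeter group \cite{SYS} is the flat coordinate system of a Frobenius structure on its orbit space \cite{Dubrovin}. For a duality group, that is, a well-generated irreducible complex reflection group, there is in general no metric. The rest of the structure survives \cite{KaMaSe,AL,KMS} and is called the natural Saito structure.

Satake \cite{Satake} found that the Frobenius structure can be read off from the Taylor expansions of the invariants at one point. This point is a regular eigenvector $q$ of an element $g$ whose order is the highest degree $d_1$. Basic invariants $x^1,\dots,x^n$ are called \emph{good} if certain of their derivatives, in linear coordinates $y$ diagonalizing $g$, vanish at $q$. Konishi and Minabe \cite[\S 7]{KM} proved for all duality groups that good basic invariants are flat and that, once they are normalized, the potential vector field is
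\begin{equation}\label{eq:KM}
\cG^\gamma=\frac{y^1(q)}{d_\gamma-1}\sum_{a\cdot d=d_\gamma+d_1}
\frac{\partial^a x^\gamma}{\partial y^a}(q)\,\frac{x^a}{a!}~.
\end{equation}
In \cite{KM2} they studied its behaviour under reflection subquotients.

This theorem has two restrictions. First, it concerns only elements of order $d_1$ in duality groups. Other regular elements of Coxeter groups are known to give algebraic Frobenius structures \cite{Pavlyk,Dinar2,Sekiguchi}. The relation of their flat coordinates to the basic invariants has been computed example by example in rank at most four \cite{FVW,ANS}. Second, \eqref{eq:KM} uses only one layer of Taylor coefficients, and it gives only the primary part of the genus zero theory.

The purpose of this article is to remove both restrictions. There are three parts.

The first part (\S\ref{sec:pre}--\S\ref{sec:main}) treats an arbitrary regular eigenvector $q$ of an arbitrary element $g$ of a finite complex reflection group. After fixing notation in \S\ref{sec:pre}, we split the Taylor expansion of $x$ at $q$ into layers $\psi_0,\psi_1,\dots$ in \S\ref{sec:triplet}. We also define the good invariants $t=\psi_0^{-1}(X_0)$ of a polynomial curve $X$ in the orbit space with coefficients $X_0,X_1,\dots$. In \S\ref{sec:saito} we attach an $r$-dimensional Saito structure to a factorization of $g$ into $r$ reflections. In \S\ref{sec:main} we show that the curves with the corresponding branching form a flat submanifold, that the good invariants are flat, and that \eqref{eq:KM} becomes
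\[
(1-\mu)\,\cG=d\psi_0(t)^{-1}\bigl(\psi_1(t)-X_1\bigr),\qquad g=\exp(\tpi\,\mu)
\]
(Theorem \ref{thm:main}). If $r=n$, the submanifold is the whole manifold and $\cG$ is the whole potential vector field. The theorem of Konishi--Minabe is a special case (Corollary \ref{cor:KM}).

The second part (\S\ref{sec:desc}--\S\ref{sec:cox}) takes the case $r=n$ further. In \S\ref{sec:desc} we show that every invariant gives a constraint on the descendant potentials (Theorem \ref{thm:constraint}). For duality groups we solve the constraints by a sum over trees, and we show that the resulting formula fails the recursion relations for every other irreducible group for which it is defined (Theorem \ref{thm:tree}). In \S\ref{sec:cox} we determine the potential function for finite Coxeter groups up to a function of $m$ polynomials (Theorem \ref{thm:cox}). For $m=1$ a single constant remains. The third part (\S\ref{sec:ex}) consists of examples.

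Several ingredients are borrowed. The map $\psi_0$ generalizes Satake's graded isomorphism. The construction in \S\ref{sec:saito} is an equivariant version, without metric, of Dubrovin's construction on Hurwitz spaces \cite[Lecture 5]{Dubrovin}; for $r=n$ it is closely related to the construction from Okubo systems in \cite{KaMaSe}. The formalism of descendants is that of \cite{Givental,ABLR}. For simple singularities, the constraints are the genus zero form of the $\mathcal W$-constraints of Bakalov--Milanov \cite{BM}; see \cite{ML} for a recursion in type $A$. Milanov \cite[\S 1 and Appendix A]{Milanov} discusses such constraints for semisimple Frobenius manifolds, and expects them to be complete when the period map is invertible. Theorem \ref{thm:tree} proves completeness for all duality groups.

The results have the following limits. For $r>n$ the formulas give only $n$ of the flat coordinates, and at most $n$ components of the potential vector field. The correction term $X_1$ is fixed by the branching condition on $X$, and we have no closed formula for it. Higher genus is not treated.

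\section{Preliminary}\label{sec:pre}

\subsection{Notations}
Throughout, $G\subset GL(V)$ is a finite complex reflection group with $\dim V=n$ and $V^G=0$. Its degrees are $d_1\ge\dots\ge d_n$ and its codegrees are $d_1^*\le\dots\le d_n^*$. We fix basic invariants $x=(x^1,\dots,x^n)$ with $\deg x^\alpha=d_\alpha$. An irreducible $G$ is a \emph{duality group} if $d_\alpha+d_\alpha^*=d_1$ for all $\alpha$.

For a reflection hyperplane $H=\ker L_H$, let $e_H$ be the order of its pointwise stabilizer. A vector is \emph{regular} if it lies on no $H$. We use the following standard facts \cite{LT,OT}.
\begin{itemize}
\item The Jacobian of $x$ is a nonzero multiple of $\prod_H L_H^{e_H-1}$.
\item The discriminant $\Delta=\prod_H L_H^{e_H}$ is a squarefree polynomial in $x$. Its degree on $V$ is $\sum_\alpha(d_\alpha+d_\alpha^*)$.
\item There are $G$-equivariant homogeneous polynomial maps $V\to V$ of degrees $d_\alpha^*+1$ whose values at every regular vector form a basis of $V$.
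\end{itemize}

A prime denotes $\partial/\partial\lambda$, and $\partial_\xi$ denotes the derivative along $\xi$. For an endomorphism $A$ we put $(A)_k=A(A+1)\cdots(A+k-1)$ and $\lambda^A=\exp(A\log\lambda)$, where $\log\lambda$ is real for $\lambda>0$.

\subsection{Saito structures}
A \emph{Saito structure} \cite{Sabbah,KMS} consists of a flat torsion-free connection $\nabla$, a commutative associative multiplication $*$ with unit $e$, and a vector field $E$. One requires that $\nabla_\chi(\xi*\eta)$ be symmetric in flat vector fields $\xi,\eta,\chi$, and that
\[
\nabla e=0,\qquad \nabla\nabla E=0,\qquad \mathrm{Lie}_E(*)=*~.
\]
A \emph{potential vector field} is a tuple of functions whose second derivatives in flat coordinates are the structure constants of $*$.

Let $G$ be a duality group and let $z$ be a local inverse of $x$. Define matrices $\Omega_\alpha=(\Omega^\gamma_{\alpha\beta})$ by
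\[
\frac{\partial^2z}{\partial x^\alpha\partial x^\beta}
=\sum_\gamma\Omega_{\alpha\beta}^\gamma\frac{\partial z}{\partial x^\gamma}~.
\]
The \emph{natural Saito structure} has $E=\sum_\alpha(d_\alpha/d_1)x^\alpha\partial/\partial x^\alpha$. Its connection and its multiplication have the matrices
\begin{equation}\label{eq:natural}
\Gamma_\alpha=\lim_{x^1\to\infty}\Omega_\alpha,\qquad
C_\alpha=\Omega_1^{-1}(\Omega_\alpha-\Gamma_\alpha)~.
\end{equation}
See \cite{KMS} and \cite[\S 5]{KM}.

\section{Regular triplets and good invariants}\label{sec:triplet}

\subsection{Regular triplet}
\begin{definition}
A \emph{regular triplet} $(g,\zeta,q)$ consists of $g\in G$, $\zeta\in\CC$ and a regular vector $q$ with $gq=\zeta q$. We write
\[
\zeta=\exp(\tpi\,\nu),\qquad g=\exp(\tpi\,\mu),\qquad w=1+\nu-\mu,
\]
where $0<\nu\le1$ and $\mu$ is semisimple with eigenvalues in $(0,1]$. The triplet is \emph{admissible} if $\nu=1/d_1$.
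\end{definition}

In \cite{Satake,KM} an admissible $\zeta$ may be any primitive $d_1$-th root of unity. This makes no difference there, since goodness is unchanged when $(g,\zeta)$ is raised to a power prime to $d_1$.

We fix a regular triplet. A function $f$ on $V$ has \emph{weight} $\omega$ if $f(\lambda^wy)=\lambda^\omega f(y)$. Put
\[
y^\alpha=dx^\alpha(q)\in V^*,\qquad
k_\alpha=\lfloor\nu(d_\alpha-1)\rfloor,\qquad
w_\alpha=\nu d_\alpha-k_\alpha~.
\]
Since $q$ is regular, the $y^\alpha$ are coordinates on $V$. We use them to identify $V$ with $\CC^n$, so that $x$ becomes a map $V\to V$. The dual basis is denoted $\epsilon_1,\dots,\epsilon_n$.

\begin{lemma}\label{lem:psi}
The coordinate $y^\alpha$ has weight $w_\alpha$, and
\[
x^\alpha(q+y)=x^\alpha(q)+\sum_{k\ge0}\psi_k^\alpha(y)
\]
with polynomials $\psi^\alpha_k$ of weight $w_\alpha+k$. The map $\psi_0:V\to V$ is a polynomial automorphism. For $Y\in V$ we have
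\begin{equation}\label{eq:scale}
x^\alpha(\lambda^\nu q+\lambda^{\mu-1}Y)
=\lambda^{k_\alpha}\Bigl(x^\alpha(q)\lambda+\sum_{k\ge0}\lambda^{-k}\psi_k^\alpha(Y)\Bigr)~.
\end{equation}
\end{lemma}

\begin{proof}
The map $\exp(\tpi\,w)=\zeta g^{-1}$ fixes $q$ and multiplies $x^\alpha$ by $\zeta^{d_\alpha}$. So every weight occurring in $x^\alpha(q+y)$ is congruent to $\nu d_\alpha$ modulo $\mathbb Z$. The number $w_\alpha$ is the representative of this class in $[\nu,\nu+1)$. The eigenvalues of $w$ lie in this interval, and nonconstant monomials have weight at least $\nu$. This proves the first assertion.

The polynomial $\psi_0^\alpha-y^\alpha$ involves only coordinates of weight less than $w_\alpha$, so $\psi_0$ is invertible. The left side of \eqref{eq:scale} equals $\lambda^{\nu d_\alpha}x^\alpha(q+\lambda^{-w}Y)$. If $x^\alpha(q)\ne0$, then $w_\alpha$ is an integer and hence equals $1$. Now \eqref{eq:scale} follows.
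\end{proof}

\subsection{Good invariants of arcs}
\begin{definition}
An \emph{arc} is a polynomial map $X:\CC\to V/G$ of the form
\[
X^\alpha(\lambda)=x^\alpha(q)\lambda^{k_\alpha+1}+\sum_{j=0}^{k_\alpha}X_j^\alpha\lambda^{k_\alpha-j}
\qquad(1\le\alpha\le n)~.
\]
We put $X_j^\alpha=0$ for $j>k_\alpha$ and regard $X_j$ as a vector in $V$. The \emph{good invariants} of $X$ are the components of $t(X)=\psi_0^{-1}(X_0)$. We also put
\begin{equation}\label{eq:Q}
\cQ(X)=d\psi_0(t)^{-1}\bigl(\psi_1(t)-X_1\bigr),\qquad t=t(X)~.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:lift}
A polynomial map $X$ is an arc if and only if $X=x(z)$ for some
\[
z=\lambda^\nu q+\lambda^{\mu-1}Y(\lambda),\qquad Y\text{ holomorphic at }\lambda=\infty~.
\]
Such a $z$ is unique, and $Y=t(X)-\cQ(X)\lambda^{-1}+O(\lambda^{-2})$.
\end{lemma}

\begin{proof}
The ``if'' part follows from \eqref{eq:scale}. For an arc, $X=x(z)$ means
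\[
\sum_k\lambda^{-k}\psi_k(Y)=\sum_jX_j\lambda^{-j}~.
\]
Since $\psi_0$ is an automorphism, the implicit function theorem gives a unique solution. Its first two coefficients are found by comparing the coefficients of $\lambda^0$ and $\lambda^{-1}$.
\end{proof}

We call $z$ the \emph{lift} of $X$. The lemma shows that arcs, $t(X)$ and $\cQ(X)$ do not depend on the choice of $x$.

\begin{remark}\label{rem:adm}
For an admissible triplet we have $k_\alpha=0$ and $w_\alpha=d_\alpha/d_1$. Euler's identity gives $x(q)=\nu q$. The arcs are the lines $X_0+\lambda\nu q$, and we identify them with the points $X_0$ of $V/G$. Goodness of $x$ in the sense of \cite{Satake,KM} means that $\psi_0$ is linear, hence the identity. For any $x$, the map $t=\psi_0^{-1}\circ x$ is a set of good basic invariants. If $x$ is good, then $\cQ^\gamma=\psi_1^\gamma(x)$ is the sum in \eqref{eq:KM}. Moreover $1-\mu=\mathrm{diag}((d_\gamma-1)/d_1)$.
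\end{remark}

\section{Saito structures associated with factorizations}\label{sec:saito}

A \emph{factorization} of $g$ is an expression $g=s_1\cdots s_r$ by reflections of $G$ such that the lines $\ell_i=\mathrm{Im}(s_i-1)$ span $V$. We fix one. Let $H_i$ be the hyperplane of $s_i$, and let $\exp(\tpi\,\rho_i)$, $0<\rho_i<1$, be its eigenvalue on $\ell_i$. Since $G$ preserves a positive Hermitian form, $\bigcap_iH_i=0$. The map
\[
\tau:\bigoplus_i\ell_i\to V,\qquad \tau(p)=\sum_i s_1\cdots s_{i-1}p_i
\]
is surjective, because $s_1\cdots s_{i-1}$ is the identity modulo $\ell_1+\dots+\ell_{i-1}$.

\subsection{Spaces of multivalued functions}
Let $u$ range over a small polydisc $U\subset\CC^r$ on which $u_1,\dots,u_r$ are distinct. Take a large positive base point in the $\lambda$-plane and a circle through it centred at $0$. Inside the circle, take disjoint simple paths from the base point to $-u_1,\dots,-u_r$. We choose them so that the corresponding positive loops, traversed in the order $1,\dots,r$, compose to the circle.

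\begin{definition}
For $j\ge0$, let $\cM_j$ be the space of $V$-valued germs $f$ at the base point which continue analytically along all paths avoiding the points $-u_i$ and satisfy the following conditions.
\begin{itemize}
\item[(a)] Outside the circle, $\lambda^{-\mu}f$ is single-valued, and it is meromorphic at $\infty$.
\item[(b)] At the end of the $i$-th path,
\[
f=h_i(\lambda)+(\lambda+u_i)^{\rho_i-j}\,\tilde h_i(\lambda)+\pi_i~.
\]
Here $h_i,\tilde h_i$ are holomorphic at $-u_i$ with values in $H_i,\ell_i$ respectively, and $\pi_i\in\ell_i$.
\end{itemize}
Let $\cM_j^b$ be the subspace of functions bounded at $\infty$, that is, those for which $\lambda^{1-\mu}f$ is holomorphic there.
\end{definition}

The $i$-th loop takes $f$ to $s_if+p_i(f)$, where $p_i(f)=(1-s_i)\pi_i$. By (a), $p(f)=(p_i(f))_i$ lies in $\ker\tau$. The constants in $\cM_j$ are the elements of $V^g$. If $f\in\cM_j$, then $f'\in\cM_{j+1}$ and $p(f')=0$.

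Let $\hat f$ be the primitive of $f$ obtained by integrating its expansion at $\infty$ term by term. It contains the term $(\res f)\log\lambda$, where $\res f\in V^g$ is the coefficient of $\lambda^{-1}$ in $f$. By (b), the $i$-th loop takes $\hat f$ to $s_i\hat f+\lambda p_i(f)+\hat p_i(f)$ for some $\hat p_i(f)\in\ell_i$. Composing the loops gives
\begin{equation}\label{eq:res}
\tau(\hat p(f))=\tpi\,\res f~.
\end{equation}

\begin{lemma}\label{lem:z}
The map $p$ is injective on $\cM_0^b$. After shrinking $U$, there is a subspace $K$, independent of $u$, such that $\ker\tau=p(\cM_0^b)\oplus K$. For each $u$ there is then a unique $z\in\cM_0$ such that
\[
z-\lambda^\nu q\ \text{ is bounded at }\infty,\qquad p(z)\in K~.
\]
It depends holomorphically on $u$.
\end{lemma}

\begin{proof}
Let $\Sigma_u\to\mathbb P^1$ be the connected Galois covering with monodromy $s_1,\dots,s_r$. If $f\in\cM_0^b$ and $p(f)=0$, then $f$ is holomorphic on the compact surface $\Sigma_u$. So it is a constant in $\bigcap_iH_i=0$.

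The map $f\mapsto df$ identifies $\cM_0/V^g$ with the space of equivariant $V$-valued differentials of the second kind on $\Sigma_u$ with poles only over $\infty$. It identifies $\cM_0^b/V^g$ with the holomorphic ones. Since the $\Sigma_u$ form a holomorphic family, the spaces $\cM_0^b$ form a holomorphic vector bundle. Hence a complement $K$ chosen at one point of $U$ is a complement at nearby points.

There is a differential of the second kind, holomorphic in $u$, whose polar parts are $d(\lambda^\nu q)$ and its translates under the Galois group. Averaging makes it equivariant. Take a primitive in $\cM_0$. A unique element of $\cM^b_0$ can be subtracted from it so that $p$ lands in $K$.
\end{proof}

We fix $K$ and put
\[
\cN_j=\{f\in\cM_j^b\mid p(f)\in K\},\qquad
A=\tau^{-1}(V^g)\big/\bigl(K\oplus p(V^g)\bigr)~.
\]
Then $\cN_0=0$. Since $\cM_0$ has codimension at most $r$ in $\cM_1$, we get $\dim\cN_1\le r$. For $f\in\cM_j$ with $p(f)\in K$, let $f_\infty$ be the constant term of $\lambda^{1-\mu}f$ at $\infty$, and put
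\[
\Lambda(f)=\bigl(f_\infty,\ p(f),\ \hat p(f)\bigr)\in V\oplus K\oplus A~.
\]
The target has dimension $r$, because $\dim\tau^{-1}(V^g)=r-n+\dim V^g$. The map $\Lambda$ commutes with differentiation in $u$.

\begin{lemma}\label{lem:prim}
If $f\in\cN_{j+1}$ and $\Lambda(f)=0$, then $f=\phi'$ for a unique $\phi\in\cN_j$. In particular $\Lambda$ is injective on $\cN_1$.
\end{lemma}

\begin{proof}
There is $v\in V^g$ with $\hat p(f)-p(v)\in K$. By \eqref{eq:res}, $\res f=0$, so $\phi=\hat f-v$ satisfies (a). It satisfies (b) with index $j$ because $p(f)=0$, and it is bounded at $\infty$ because $f_\infty=0$. Finally $p(\phi)=\hat p(f)-p(v)\in K$. Uniqueness holds because a constant in $\cN_j$ lies in $\cN_0=0$.
\end{proof}

\subsection{Flat coordinates}
Let $\kappa_i(u)\in\ell_i$ be the coefficient of $(\lambda+u_i)^{\rho_i}$ in the expansion (b) of $z$. Put
\[
M=\{u\in U\mid \kappa_i(u)\ne0\text{ for all }i\},\qquad (t,b,a)=\Lambda(z)~.
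\]

\begin{lemma}\label{lem:coord}
The set $M$ is open and dense in $U$. At each of its points, $\xi\mapsto\partial_\xi z$ is an isomorphism from $T_uM$ to $\cN_1$, and $(t,b,a)$ is a local coordinate system.
\end{lemma}

\begin{proof}
The function $\partial z/\partial u_i$ lies in $\cN_1$. Its only unbounded term is $\rho_i\kappa_i(\lambda+u_i)^{\rho_i-1}$. So on $M$ these $r$ functions form a basis of $\cN_1$. By Lemma \ref{lem:prim} the differential of $\Lambda(z)$ is injective, hence bijective.

Suppose that some $\kappa_i$ vanishes identically. Then $\partial z/\partial u_i\in\cN_0=0$. Hence the coefficients $\kappa_{i,l}$ of $(\lambda+u_i)^{\rho_i+l}$ in $z$ satisfy
\[
(\rho_i+l+1)\kappa_{i,l+1}=-\partial\kappa_{i,l}/\partial u_i~,
\]
and all of them vanish. So $z'$ takes values in $H_i$ along the $i$-th path, and therefore on the real axis beyond the base point. Thus $\nu q=\lim\lambda^{1-\nu}z'$ lies in $H_i$. This contradicts the regularity of $q$.
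\end{proof}

\subsection{Multiplication}
Let $\nabla$ be the connection on $M$ with flat coordinates $(t,b,a)$. Put $e=\sum_i\partial/\partial u_i$ and $E=\sum_iu_i\,\partial/\partial u_i$.

\begin{proposition}\label{prop:saito}
There is a unique multiplication $*$ on $TM$ such that
\begin{equation}\label{eq:pde}
\partial_\xi\partial_\eta z=\partial_{\xi*\eta}z'
\end{equation}
for flat $\xi,\eta$. The triple $(\nabla,*,E)$ is a Saito structure with unit $e$. Moreover
\begin{equation}\label{eq:eE}
\partial_ez=z',\qquad \partial_Ez+\lambda z'=\nu z,\qquad
\partial_et=\nu q,\qquad \partial_Et=wt~.
\end{equation}
\end{proposition}

\begin{proof}
For flat $\xi,\eta$, the function $\partial_\xi\partial_\eta z$ lies in $\cN_2$ and is killed by $\Lambda$. So Lemmas \ref{lem:prim} and \ref{lem:coord} define $\xi*\eta$, and $*$ is commutative. Differentiating \eqref{eq:pde} along a flat $\chi$ gives
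\[
\partial_\chi\partial_\xi\partial_\eta z
=\partial_{\nabla_\chi(\xi*\eta)}z'+\partial_{\chi*(\xi*\eta)}z''~.
\]
If $\phi_1'+\phi_2''=0$ with $\phi_1,\phi_2\in\cN_1$, then comparing orders at the points $-u_i$ shows $\phi_2\in\cN_0$. Hence $\phi_2=0$, and then $\phi_1=0$. Therefore $\nabla_\chi(\xi*\eta)$ and $\chi*(\xi*\eta)$ are both symmetric in $\xi,\eta,\chi$.

The functions $\partial_ez-z'$ and $\partial_Ez+\lambda z'-\nu z$ lie in $\cN_0$, so they vanish. Up to constants in $V^g$, the termwise primitives of $z'$ and $\lambda z'$ are $z$ and $\lambda z-\hat z$. Hence
\[
\Lambda(z')=(\nu q,0,0),\qquad \Lambda(\lambda z')=((\mu-1)t,0,-a)~.
\]
It follows that $\partial_e(t,b,a)=(\nu q,0,0)$ and $\partial_E(t,b,a)=(wt,\nu b,(\nu+1)a)$. Thus $\nabla e=0$ and $\nabla\nabla E=0$. Taking $\xi=e$ in \eqref{eq:pde} shows that $e$ is the unit. Finally, applying $\partial_E+\lambda\partial_\lambda$ to \eqref{eq:pde} gives
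\[
[E,\xi]*\eta+\xi*[E,\eta]+\nu\,\xi*\eta=[E,\xi*\eta]+(\nu-1)\,\xi*\eta~,
\]
which says that $\mathrm{Lie}_E(*)=*$.
\end{proof}

\section{Good invariants and Saito structures}\label{sec:main}

\subsection{Flatness and the potential vector field}
Let $N=\{u\in M\mid b=0\}$. In flat coordinates it is an open part, possibly empty, of a linear subspace.

\begin{theorem}\label{thm:main}
Let $(g,\zeta,q)$ be any regular triplet of $G$, and let $M$ carry the Saito structure of a factorization $g=s_1\cdots s_r$.
\begin{enumerate}
\item For $u\in N$, the map $X=x(z)$ is an arc. Conversely, suppose that $u\in M$ and that the lift of an arc is branched in $\CC$ exactly at $-u_1,\dots,-u_r$, with monodromy $s_1,\dots,s_r$. Then $u\in N$ and the lift is $z$.
\item On $N$, the flat coordinates $t$ are the good invariants of $X$.
\item There is a holomorphic map $\cQ:M\to V$ such that
\[
\partial_\xi\partial_\eta\cQ=(1-\mu)\,\partial_{\xi*\eta}t
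\]
for flat $\xi,\eta$, and which is given on $N$ by \eqref{eq:Q}. In particular, if $V^g=0$, the $t$-components of a potential vector field are given on $N$ by
\begin{equation}\label{eq:main}
\cG=(1-\mu)^{-1}d\psi_0(t)^{-1}\bigl(\psi_1(t)-X_1\bigr)~.
\end{equation}
\item If $r=n$, then $V^g=0$, $N=M$, and $t$ is a full flat coordinate system.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $p(z)=0$, all branches of $z$ are $G$-translates of one another. So $x(z)$ is single-valued, locally bounded and of polynomial growth. It is therefore a polynomial, and an arc by Lemma \ref{lem:lift}. Conversely, the lift of an arc is locally bounded, because $x$ is a finite map. With the stated monodromy it lies in $\cM_0$ and has $p=0$. By Lemma \ref{lem:z} it equals $z$.

(2), (3) Define $\cQ$ on $M$ by
\[
z=\lambda^\nu q+\lambda^{\mu-1}\bigl(t-\cQ\lambda^{-1}+O(\lambda^{-2})\bigr)~.
\]
The coefficient of $\lambda^{\mu-2}$ in \eqref{eq:pde} gives the equation for $\cQ$. On $N$, Lemma \ref{lem:lift} gives $t=t(X)$ and $\cQ=\cQ(X)$.

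(4) The map $\tau$ is an isomorphism, so $K=0$ and $p(V^g)=0$. Since $p$ is injective on $V^g$, we get $V^g=0$ and $A=0$.
\end{proof}

\begin{remark}
By \eqref{eq:eE} we have $\partial_eX=X'$ on $N$. Hence
\[
X^\alpha_j=\frac{1}{(k_\alpha-j)!}\,\partial_e^{\,k_\alpha-j}X^\alpha(0)\qquad(0\le j\le k_\alpha)~.
\]
Here $X(0)$ is the value of the basic invariants on the periods $z|_{\lambda=0}$. So the flat coordinates $t$ are obtained by differentiating the basic invariants along the unit and then applying $\psi_0^{-1}$.
\end{remark}

\subsection{Generic arcs}
The next statement shows that every regular triplet has a factorization for which $N$ is nonempty.

\begin{proposition}\label{prop:generic}
A generic arc corresponds to a point of $N$ for a factorization with
\[
r=\nu\sum_\alpha(d_\alpha+d_\alpha^*),\qquad \rho_i=1/e_{H_i}~.
\]
Near this point, $u\mapsto x(z)$ identifies $N$ with an open subset of the space of arcs.
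\end{proposition}

\begin{proof}
By Lemma \ref{lem:lift}, $\Delta(X(\lambda))$ has degree $r$ in $\lambda$, and its leading coefficient is the nonzero constant $\prod_HL_H(q)^{e_H}$. The constant terms of an arc are arbitrary. So $(\lambda,X)\mapsto X(\lambda)$ is a trivial fibration whose fibre is an affine space. In particular $\Delta(X(\lambda))$ is squarefree as a polynomial in $(\lambda,X)$.

Hence there is a dense Zariski open set $B$ of arcs for which $\Delta(X(\lambda))$ has $r$ simple roots $-u_i$, and which avoid the images of the intersections of two hyperplanes. At such a root the lift $z$ meets one hyperplane $H$, and $L_H(z)^{e_H}$ has a simple zero. So the monodromy is a reflection $s_i$ with $\rho_i=1/e_H$ and $\kappa_i\ne0$. The product $s_1\cdots s_r$ is the monodromy $g$ at $\infty$.

The set of $(\lambda,X,v)$ with $X\in B$, $v$ regular and $x(v)=X(\lambda)$ is Zariski open in an affine space, hence connected. It is a topological fibre bundle over $B$. The components of the fibres which contain the lifts form an open and closed subset, so the fibres are connected. This means that the $s_i$ generate $G$. Since $V^G=0$, the lines $\ell_i$ span $V$.

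By Theorem \ref{thm:main} (1), the roots define a map from nearby arcs to $N$, with left inverse $u\mapsto x(z)$. It is also a right inverse, because $z(-u_i)\in H_i$ for $u\in N$.
\end{proof}

\subsection{The case of duality groups}
\begin{corollary}[\cite{KM}]\label{cor:KM}
Let $G$ be a duality group and let $x$ be good for an admissible triplet, with $y^1(q)=d_1$. Then the Saito structure of Proposition \ref{prop:generic} is the natural one. In particular $x$ is flat and \eqref{eq:KM} holds.
\end{corollary}

\begin{proof}
We have $r=n$, so $M$ is locally an open subset of $V/G$, with $t=x$ and $e=\partial/\partial x^1$. The lift $z$ is a local inverse of $x$ evaluated at $t+\lambda e$. Let $C_\alpha$ be the matrices of $*$. Then \eqref{eq:pde} reads $\Omega_\alpha(t+\lambda e)=\Omega_1(t+\lambda e)C_\alpha(t)$. The differential of $z$ in $t$ is $dz=\lambda^{\mu-1}(1+O(\lambda^{-1}))$, so $\Omega_1=(dz)^{-1}(dz)'=O(\lambda^{-1})$. Hence $\Gamma_\alpha=0$, and $C_\alpha$ is as in \eqref{eq:natural}. By Remark \ref{rem:adm}, \eqref{eq:main} is \eqref{eq:KM}.
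\end{proof}

\section{Descendant potentials}\label{sec:desc}

In this section $V^g=0$. Then $\partial_\lambda$ is invertible on $\lambda^\mu V((\lambda^{-1}))$. We identify this space with $V((\hbar^{-1}))$ by
\[
\hbar^{-k}v=\partial_\lambda^k(\lambda^{\mu-1}v)\qquad(k\in\mathbb Z,\ v\in V)~.
\]
We write $e$ also for the vector $\nu q$, so that $\hbar e=\lambda^\nu q$.

Let $t_0,t_1,\dots$ be variables in $V$ and put $\partial_{\alpha,i}=\partial/\partial t_i^\alpha$. We give $t_i$ the \emph{level} $i$. A \emph{series} is a formal power series in $t_1,t_2,\dots$ with coefficients holomorphic in $t_0$, and all spaces are completed with respect to the level. To $V$-valued series $\cG_0,\cG_1,\dots$ we attach
\begin{equation}\label{eq:Z}
Z=\hbar e+\sum_{k\ge0}(-\hbar)^kt_k+\sum_{k\ge0}\hbar^{-k-1}\cG_k~.
\end{equation}
In terms of $\lambda$, we have $Z=\lambda^\nu q+\lambda^{\mu-1}Y$ with
\begin{equation}\label{eq:Y}
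Y=\sum_{k\ge0}(-\lambda)^k(\mu)_k^{-1}t_k+\sum_{k\ge0}(-\lambda)^{-k-1}(1-\mu)_{k+1}\cG_k~.
\end{equation}

\subsection{Definition of descendant potentials}
Take a factorization with $r=n$. After shrinking $M$, we regard it as an open subset of $V$ by means of $t$. Write $z=\hbar e+\sum_{k\ge0}\theta_k\hbar^{-k}$, so that $\theta_0=t$ and $\theta_1=\cG$. By \eqref{eq:pde} and \eqref{eq:eE}, the operator $S=dz=1+\sum_{k\ge1}d\theta_k\,\hbar^{-k}$ satisfies
\begin{equation}\label{eq:S}
\hbar\,\partial_\xi S=S\circ(\xi\,*),\qquad z=\hbar Se~.
\end{equation}
Thus $S$ is a calibration of the Saito structure. The \emph{descendant potentials} for this calibration are the series of the next lemma. The construction is standard \cite{Givental,ABLR}. We include it because we need \eqref{eq:cone}.

\begin{lemma}\label{lem:desc}
There are unique series $\cG_k$ $(k\ge0)$, with level zero parts $\theta_{k+1}(t_0)$, which satisfy the string equation
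\begin{equation}\label{eq:string}
\sum_\alpha e^\alpha\partial_{\alpha,0}\cG_k
=\cG_{k-1}+\sum_{\alpha,i}t^\alpha_{i+1}\partial_{\alpha,i}\cG_k\qquad(\cG_{-1}=t_0)
\end{equation}
and the topological recursion relations
\begin{align}
\partial_{\alpha,i+1}\partial_{\beta,j}\cG_k
&=\sum_\gamma\partial_{\alpha,i}\cG_0^\gamma\cdot\partial_{\gamma,0}\partial_{\beta,j}\cG_k~,\label{eq:trr1}\\
\partial_{\alpha,i}\partial_{\beta,j}\cG_{k+1}
&=\sum_\gamma\partial_{\alpha,i}\partial_{\beta,j}\cG_0^\gamma\cdot\partial_{\gamma,0}\cG_k~.\label{eq:trr2}
\end{align}
Moreover, there is a series $v$ with level zero part $t_0$ such that
\begin{equation}\label{eq:cone}
Z\in\hbar\, S(v)V[\hbar]~.
\end{equation}
\end{lemma}

\begin{proof}
Let $[\ \cdot\ ]_+$ denote the part with nonnegative powers of $\hbar$. Put $\mathbf q=\hbar e+\sum_k(-\hbar)^kt_k$ and $S^{-1}=\sum_k\tilde S_k\hbar^{-k}$. By \eqref{eq:S}, $\tilde S_1(v)e=-v$. So the constant term of $S(v)^{-1}\mathbf q$ vanishes exactly when
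\[
v=t_0+\sum_{k\ge1}(-1)^k\tilde S_k(v)t_k~.
\]
This equation determines $v$ level by level. Put $Z=S(v)[S(v)^{-1}\mathbf q]_+$. Then $[Z]_+=\mathbf q$, so $Z$ has the form \eqref{eq:Z}. It satisfies \eqref{eq:cone}, and its level zero part is $z(t_0)$.

Let $\cT=S(v)V[\hbar]$. An element of $\cT$ is determined by its part $[\ \cdot\ ]_+$. By \eqref{eq:S}, $\hbar\partial_{\alpha,i}\cT\subset\cT$. Hence $\partial_{\alpha,i}Z\in\cT$, and $[\partial_{\alpha,i}Z]_+=(-\hbar)^i\epsilon_\alpha$. Comparing the parts $[\ \cdot\ ]_+$, we obtain
\begin{align*}
\hbar^{-1}Z&=\sum_\alpha e^\alpha\partial_{\alpha,0}Z-\sum_{\alpha,i}t_{i+1}^\alpha\partial_{\alpha,i}Z~,\\
\hbar\,\partial_{\alpha,i}Z&=-\partial_{\alpha,i+1}Z+\sum_\gamma\partial_{\alpha,i}\cG_0^\gamma\cdot\partial_{\gamma,0}Z~,\\
\hbar\,\partial_{\alpha,i}\partial_{\beta,j}Z&=\sum_\gamma\partial_{\alpha,i}\partial_{\beta,j}\cG_0^\gamma\cdot\partial_{\gamma,0}Z~.
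\end{align*}
The first equation gives \eqref{eq:string} and the third gives \eqref{eq:trr2}. Applying $\partial_{\beta,j}$ to the second and subtracting the third gives \eqref{eq:trr1}.

Suppose that two solutions agree below level $l\ge1$, and let $D_k$ be the level $l$ part of their difference. By \eqref{eq:trr1}, $\partial_{\beta,0}D_k$ is independent of $t_1,t_2,\dots$. As its level is positive, it vanishes. Now \eqref{eq:string} gives $D_{k-1}=0$ for all $k\ge1$.
\end{proof}

\subsection{Constraints}
\begin{theorem}\label{thm:constraint}
For any regular triplet and any factorization with $r=n$, let $Z$ be attached to the descendant potentials. Then $f(Z)$ contains no negative powers of $\lambda$, for every $G$-invariant polynomial $f$.
\end{theorem}

\begin{proof}
Since $\tau$ is injective and $V^g=0$, both $p$ and $\hat p$ vanish on every $\cM_j$. Hence $\hbar$, which is termwise integration, maps $\cM_1$ into $\cM_0$. For $v\in M$ and $\xi\in V$ we have $S(v)\xi=\partial_\xi z\in\cM_1$. Therefore $S(v)\phi\in\cM_0$ for every $\phi\in\hbar V[\hbar]$. As in Theorem \ref{thm:main} (1), $f(S(v)\phi)$ is a polynomial in $\lambda$.

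So the coefficient of each negative power of $\lambda$ vanishes identically. It is holomorphic in $v$ and polynomial in the coefficients of $\phi$. We may therefore substitute the series given by \eqref{eq:cone}.
\end{proof}

The next lemma does not involve a factorization. It shows that the constraints leave only $\sum_\alpha k_\alpha$ scalar series undetermined.

\begin{lemma}\label{lem:unique}
A series $Z$ of the form \eqref{eq:Z} is determined by the coefficients of $\lambda^j$ in $x^\alpha(Z)$ for $1\le\alpha\le n$ and $j<k_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale}, these coefficients form the part of $\Psi(Y)=\sum_k\lambda^{-k}\psi_k(Y)$ with negative powers of $\lambda$. Suppose that they agree for $Y\ne\tilde Y$. Let $D$ be the part of $Y-\tilde Y$ of lowest level. The part of $\Psi(Y)-\Psi(\tilde Y)$ of this level is $(d\psi_0(t_0)+O(\lambda^{-1}))D$. It contains only negative powers, since $D$ does. So it is zero, and $D=0$, a contradiction.
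\end{proof}

\subsection{Expression as a sum over trees}
Now let the triplet be admissible. Then all $k_\alpha$ vanish, and the eigenvalues of $\mu$ are $\mu_\alpha=1-(d_\alpha-1)/d_1$.

Take $l\ge2$ pairs $(\alpha_1,j_1),\dots,(\alpha_l,j_l)$. For $I\subset\{1,\dots,l\}$ put
\[
\delta(I)=\sum_{i\in I}(d_{\alpha_i}-j_id_1)~.
\]
We consider rooted trees $T$ with leaves labelled $1,\dots,l$, in which every node other than a leaf has at least two children. These nodes are called vertices, and $|T|$ is their number. We call $T$ \emph{heavy} if $\delta(I)>d_1$ whenever $I$ is the set of leaves descending from a vertex.

Attach the vector $\epsilon_{\alpha_i}$ to the $i$-th leaf. To a vertex whose children carry $v_1,\dots,v_s$, attach $\partial_{v_1}\cdots\partial_{v_s}x(q)\in V$. Let $D_T$ be the vector at the root. Define power series $\cG_k$, without terms of degree less than two, by
\begin{equation}\label{eq:tree}
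\partial_{\alpha_1,j_1}\cdots\partial_{\alpha_l,j_l}\cG_k^\gamma(0)
=\frac{(-1)^{k+1+j_1+\dots+j_l}}{(1-\mu_\gamma)_{k+1}\prod_i(\mu_{\alpha_i})_{j_i}}
\sum_{T\text{ heavy}}(-1)^{|T|}D_T^\gamma
\end{equation}
if $\delta(\{1,\dots,l\})=d_\gamma+(k+1)d_1$. All other derivatives at $0$ are zero. At each level, $\cG_k$ is a polynomial.

\begin{theorem}\label{thm:tree}
Let $G$ be irreducible and let $(g,\zeta,q)$ be admissible.
\begin{enumerate}
\item The series \eqref{eq:tree} are the only ones for which $x(Z)$ contains no negative powers of $\lambda$.
\item If $G$ is a duality group, they are the descendant potentials of the natural Saito structure, scaled so that its unit is $\nu q$.
\item If they satisfy \eqref{eq:trr2}, then $G$ is a duality group.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $W=\lambda^{-w}Y$, so that $x(Z)=\lambda^wx(q+W)$. A term $\lambda^j$ in $Y^\alpha$ gives a term $\lambda^{-\delta/d_1}$ in $W^\alpha$ with $\delta=d_\alpha-jd_1$. Here $j<0$ if and only if $\delta>d_1$. Let a subscript $-$ denote the part with $\delta>d_1$. Since $dx(q)$ is the identity, the condition on $x(Z)$ reads
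\[
W_-=-\Bigl[\sum_{s\ge2}\frac1{s!}\,\partial_W^{\,s}x(q)\Bigr]_-~.
\]
We solve this by a power series vanishing at $0$. Let $W_I$ be the value at $0$ of $\prod_{i\in I}\partial_{\alpha_i,j_i}W$. By \eqref{eq:Y} and the chain rule,
\begin{align*}
W_{\{i\}}&=(-1)^{j_i}(\mu_{\alpha_i})_{j_i}^{-1}\lambda^{-\delta(\{i\})/d_1}\epsilon_{\alpha_i}~,\\
W_I&=-\Bigl[\sum\partial_{W_{I_1}}\cdots\partial_{W_{I_s}}x(q)\Bigr]_-\qquad(|I|\ge2)~.
\end{align*}
The sum is over the partitions of $I$ into $s\ge2$ blocks. By induction, $W_I$ is a multiple of $\lambda^{-\delta(I)/d_1}$. By Lemma \ref{lem:psi}, its $\gamma$-th component vanishes unless $\delta(I)\equiv d_\gamma$ modulo $d_1$, so the solution has the form \eqref{eq:Y}. Unfolding the recursion gives \eqref{eq:tree}. Uniqueness is Lemma \ref{lem:unique}.

(2) This follows from (1), Theorem \ref{thm:constraint} and Corollary \ref{cor:KM}.

(3) By (1), the series do not depend on $x$, so we may take $x$ good. By Lemma \ref{lem:lift} and the proof of Lemma \ref{lem:unique}, the level zero part of $Z$ is the lift $z$ of the arc $t+\lambda e$, where $t=t_0$. Put $S=dz$, and put $\xi\circ\eta=\partial_\xi\partial_\eta\cG_0$ at level zero. Then \eqref{eq:trr2} with $i=j=0$ gives $\partial_\xi\partial_\eta z=S'(\xi\circ\eta)$.

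Homogeneity of $x$ gives $SE+\lambda z'=\nu z$ with $E=wt$. Differentiating in $t$, we obtain $S'(\lambda+E\circ)=S(\nu-w)$. Hence
\[
(\log\det S)'=\operatorname{tr}\bigl((\nu-w)(\lambda+E\circ)^{-1}\bigr)
\]
has at most $n$ poles in $\CC$. On the other hand, $S$ is the inverse of the Jacobian matrix of $x$ at $z$. So $\det S$ is a multiple of $\prod_HL_H(z)^{1-e_H}$. For generic $t$, its logarithmic derivative has a pole at each of the $r$ branch points in Proposition \ref{prop:generic}. Thus
\[
\sum_\alpha(d_\alpha+d_\alpha^*)=rd_1\le nd_1~.
\]
By Lemma \ref{lem:psi}, the eigenvalues of $g$ are the $\zeta^{1-d_\alpha}$. Evaluating the equivariant maps of \S\ref{sec:pre} at $q$ shows that they are also the $\zeta^{1+d_\alpha^*}$. So there is a permutation $\sigma$ such that each $d_\alpha+d^*_{\sigma(\alpha)}$ is a positive multiple of $d_1$. By the inequality, all of them equal $d_1$. Hence $G$ is a duality group.
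\end{proof}

\begin{remark}
If $x$ is good, \eqref{eq:scale} shows that each vertex lowers the power of $\lambda$ in $Y$ by at least one. So only trees with $|T|\le k+1+\sum_ij_i$ contribute. For $k=0$ and $j_1=\dots=j_l=0$, only the tree with one vertex remains, and \eqref{eq:tree} reduces to \eqref{eq:KM} with $y^1(q)=d_1$.
\end{remark}

\section{The case of finite Coxeter groups}\label{sec:cox}

In this section $G$ is a finite Coxeter group with invariant nondegenerate symmetric form $\langle\ ,\ \rangle$, and $(g,\zeta,q)$ is a regular triplet with $V^g=0$. By Carter's lemma, an element of $G$ is a product of as many reflections as the codimension of its fixed space (\cite{Carter}; see also \cite[\S 1.2]{Bessis}). So $g$ has factorizations with $r=n$. We fix any of them and keep the notation $M\subset V$ and $S$ of \S\ref{sec:desc}. Since $g$ is orthogonal, the adjoint of $\mu$ is $1-\mu$, and the adjoint of $w$ is $1+2\nu-w$.

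\subsection{Metric}
\begin{lemma}\label{lem:F}
The function $F=\langle wt,\cG\rangle/(2+2\nu)$ has weight $2+2\nu$ and satisfies $\grad F=\cG$. Hence $\langle\ ,\ \rangle$ makes $M$ a Frobenius manifold with potential $F$.
\end{lemma}

\begin{proof}
Let $\xi,\eta\in V$. We have $\hbar S\xi\in\cM_0$, $S\eta\in\cM_1$ and $\rho_i=1/2$. So $\langle\hbar S\xi,S\eta\rangle$ is single-valued and holomorphic at each $-u_i$, hence a polynomial. At $\infty$ it equals
\[
\bigl\langle\mu^{-1}\xi+\lambda^{-1}\partial_\xi\cG+\cdots,\ \eta+\lambda^{-1}(\mu-1)\partial_\eta\cG+\cdots\bigr\rangle~.
\]
The coefficient of $\lambda^{-1}$ gives $\langle\partial_\xi\cG,\eta\rangle=\langle\xi,\partial_\eta\cG\rangle$. By \eqref{eq:eE}, $\partial_E\cG=(w+1)\cG$. Therefore
\[
\partial_\xi\langle wt,\cG\rangle=\langle w\xi,\cG\rangle+\langle\xi,(w+1)\cG\rangle=(2+2\nu)\langle\xi,\cG\rangle~.
\]
Thus $\grad F=\cG$, and $\partial_EF=\langle wt,\cG\rangle=(2+2\nu)F$.
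\end{proof}

\subsection{Potential function}
Let $I_0=\{\alpha\mid k_\alpha=0\}$ and $m=n-|I_0|$. If $\nu=1/d$, then $m$ is the number of degrees greater than $d$. For $\alpha\in I_0$ consider the polynomial vector field
\[
\Xi_\alpha=\mu\grad\psi_0^\alpha~.
\]
These fields are weighted homogeneous and linearly independent at every point of $V$. Since $X_1^\alpha=0$ for $\alpha\in I_0$, \eqref{eq:main} and Lemma \ref{lem:F} give
\begin{equation}\label{eq:XiF}
\partial_{\Xi_\alpha}F=\langle\grad\psi_0^\alpha,(1-\mu)\cG\rangle=\psi_1^\alpha\qquad(\alpha\in I_0)~.
\end{equation}

\begin{lemma}\label{lem:inv}
The fields $\Xi_\alpha$ $(\alpha\in I_0)$ span an involutive distribution on $V$.
\end{lemma}

\begin{proof}
The function $(\grad x^\gamma)(z)$ lies in $\cM_0$. Differentiating \eqref{eq:scale} in $Y$ gives
\begin{equation}\label{eq:grad}
(\grad x^\gamma)(z)=\lambda^{\mu+k_\gamma}\bigl(\grad\psi_0^\gamma(t)+O(\lambda^{-1})\bigr)~.
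\end{equation}
So for $\alpha\in I_0$, the $\lambda$-derivative of $(\grad x^\alpha)(z)$ lies in $\cN_1$, and $\Lambda$ maps it to $\Xi_\alpha$. By Lemma \ref{lem:prim},
\[
\partial_{\Xi_\alpha}z=\bigl((\grad x^\alpha)(z)\bigr)'=B_\alpha(z)z'~,
\]
where $B_\alpha$ is the Hessian of $x^\alpha$, regarded as a self-adjoint endomorphism. It follows that $\partial_{\Xi_\alpha}\partial_{\Xi_\beta}z=(B_\beta B_\alpha z')'$. Hence
\begin{equation}\label{eq:bracket}
\hbar S[\Xi_\alpha,\Xi_\beta]=[B_\beta,B_\alpha](z)\,z'~.
\end{equation}

The skew-adjoint endomorphism $[B_\beta,B_\alpha]$ defines a $G$-invariant polynomial $2$-form on $V$. By Solomon's theorem \cite{Solomon}, such a form is a combination of the $dx^\gamma\wedge dx^{\gamma'}$ with invariant polynomial coefficients. Since $x(z)$ is a polynomial in $\lambda$, the right side of \eqref{eq:bracket} equals $\sum_\gamma c_\gamma(\lambda)(\grad x^\gamma)(z)$ with polynomials $c_\gamma$.

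The left side is $\lambda^\mu(\mu^{-1}[\Xi_\alpha,\Xi_\beta]+O(\lambda^{-1}))$. The vectors $\grad\psi_0^\gamma(t)$ form a basis. So \eqref{eq:grad} forces $c_\gamma$ to be constant for $\gamma\in I_0$ and zero otherwise, and $[\Xi_\alpha,\Xi_\beta]=\sum_{\gamma\in I_0}c_\gamma\Xi_\gamma$ at each point of $M$. Involutivity is a polynomial identity, so it extends from $M$ to $V$.
\end{proof}

Put $\hat y_\alpha=\langle\epsilon_\alpha,\ \cdot\ \rangle$, a linear function of weight $1+2\nu-w_\alpha$. Let $V_0$ be the subspace defined by $\hat y_\alpha=0$ for all $\alpha\in I_0$.

\begin{theorem}\label{thm:cox}
There are unique polynomials $P_\beta$ $(\beta\notin I_0)$ and $F_0$ on $V$ such that
\[
\partial_{\Xi_\alpha}P_\beta=0,\quad \partial_{\Xi_\alpha}F_0=\psi_1^\alpha\quad(\alpha\in I_0),\qquad
P_\beta|_{V_0}=\hat y_\beta,\quad F_0|_{V_0}=0~.
\]
They have weights $1+2\nu-w_\beta$ and $2+2\nu$ respectively. For every factorization with $r=n$, the potential is locally of the form
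\[
F=F_0+\Phi\bigl((P_\beta)_{\beta\notin I_0}\bigr)
\]
with a weighted homogeneous function $\Phi$ of $m$ variables.
\end{theorem}

\begin{proof}
The vector $\Xi_\alpha(0)$ is a nonzero multiple of $\grad y^\alpha$. So $V_0$ is complementary at $0$ to the distribution of Lemma \ref{lem:inv}. The Frobenius theorem gives unique germs $P_\beta$ at $0$ with the stated properties. By uniqueness they are weighted homogeneous. As all weights are positive, they are polynomials.

The functions $\hat y_\alpha$ $(\alpha\in I_0)$ and $P_\beta$ $(\beta\notin I_0)$ are weighted homogeneous, with independent differentials at $0$. So they form a polynomial coordinate system on $V$. In these coordinates, the $\Xi_\alpha$ are combinations of the $\partial/\partial\hat y_\alpha$ by a polynomial matrix which is everywhere invertible. Its inverse is therefore polynomial.

By \eqref{eq:XiF}, the derivatives $\partial F/\partial\hat y_\alpha$ $(\alpha\in I_0)$ are polynomials. They satisfy the compatibility conditions, so there is a unique polynomial $F_0$ which has these derivatives and vanishes on $V_0$. By uniqueness it has weight $2+2\nu$. Locally, $F-F_0$ depends only on the $P_\beta$.
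\end{proof}

For $m=0$ the theorem says that $F=F_0$ is a polynomial. For $m=1$, homogeneity determines $\Phi$ up to a factor.

\begin{corollary}\label{cor:one}
If $\nu=1/d$ and $d_2\le d<d_1\le2d$, then there is a constant $c$ such that
\[
F=F_0+c\,P_1^{(2d+2)/(2d+2-d_1)}~.
\]
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{$G_5$}
By \cite[\S 9.1]{KM}, the invariants
\[
x^1=\tfrac1{12}\bigl(y_1^{12}-33y_1^8y_2^4-33y_1^4y_2^8+y_2^{12}\bigr),\qquad
x^2=y_1^5y_2-y_1y_2^5
\]
are good at $q=(1,0)$. Here $y_\alpha$ stands for $y^\alpha$. With the unit $e=q/12$ we have
\[
\cG=\bigl(6(t^1)^2-3(t^2)^4,\ 12\,t^1t^2\bigr)~.
\]
We compute $\partial_{2,0}^5\cG_1^2(0)$ by \eqref{eq:tree}. The tree with one vertex contributes $120$. Each of the five trees with two vertices in which the inner vertex has four leaves contributes $-66\cdot5$. The other trees contribute nothing. Since $(1-\mu_2)_2=85/144$, the result is
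\[
\tfrac{144}{85}\,(120-1650)=-2592~.
\]
This agrees with \eqref{eq:trr2}, which gives $\partial_{2,0}^2\cG_1^2=-432\,(t^2)^3$ at level zero.

\subsection{Regular elements with $m=1$}
In the following cases $d$ is a regular number \cite{Springer} and divides no $d_\alpha-1$. So $V^g=0$, and Corollary \ref{cor:one} applies.
\[
\begin{array}{c|cccccc}
G&D_4&E_6&E_7&E_8&H_3&H_4\\ \hline
d_1&6&12&18&30&10&30\\
d&4&9&14&24&6&20\\
\text{exponent of }P_1&5/2&5/2&5/2&5/2&7/2&7/2
\end{array}
\]
In each case the potential is a polynomial plus a multiple of one half-integral power of a polynomial. Potentials for these classes were found by separate computations; see \cite{Pavlyk,Dinar1,Sekiguchi}.

\subsection{$H_3$ with $d=6$}
Take coordinates $v_1,v_2,v_3$ adapted to an axis of order three, so that $q=(1,0,0)$ and $\mu=\mathrm{diag}(\frac16,\frac12,\frac56)$. With $\sigma=v_1^3+v_3^3$ and $\varrho=v_1v_3$, the invariants of degrees $6$ and $2$ are
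\begin{align*}
x^2&=\sigma^2-15v_2\varrho\sigma-45v_2^2\varrho^2+200v_2^3\sigma+525v_2^4\varrho-125v_2^6~,\\
x^3&=\varrho+5v_2^2=\langle v,v\rangle~.
\end{align*}
The invariant of degree $10$ is not needed. Expanding at $q$, we find $\psi_0^3=v_3$, $\psi_1^3=v_1v_3+5v_2^2$, and
\begin{align*}
\psi_0^2&=6v_1-15v_2v_3+2v_3^3~,\\
\psi_1^2&=15v_1^2-60v_1v_2v_3+6v_1v_3^3+200v_2^3-45v_2^2v_3^2-15v_2v_3^4+v_3^6~.
\end{align*}
Hence
\[
\Xi_3=\frac13\frac{\partial}{\partial v_1},\qquad
\Xi_2=(2v_3^2-5v_2)\frac{\partial}{\partial v_1}-\frac32v_3\frac{\partial}{\partial v_2}+10\frac{\partial}{\partial v_3}~.
\]
Up to a factor, $P_1$ is $P=v_2+\frac3{40}v_3^2$. Solving \eqref{eq:XiF} gives
\[
F=\frac32v_1^2v_3+15v_1v_2^2+\frac{55}2v_3P^3-\frac{73}{16}v_3^3P^2
+\frac{57}{3200}v_3^5P+\frac{4063}{179200}v_3^7+c\,P^{7/2}~.
\]
After rescaling, this has the form of the algebraic potential known as $(H_3)''$; see \cite{Sekiguchi,FVW}.

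\end{document}
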